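\documentclass[11pt]{article}
\usepackage{fullpage,times}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\Patrascu}{P\v{a}tra\c{s}cu}
\newcommand{\Ex}{\mathbb{E}}
\newcommand{\D}{\Delta}

\begin{document}

\title{Offline 4-d Dominance Reporting on the RAM, Simplified}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Chan, Larsen, and \Patrascu\ (SoCG'11) showed that the $k$ dominance pairs between $n$ input points and $n$ query points in 4-d can be reported in $O(n\lg n+k)$ expected time on the word RAM. We give a short proof of their theorem. It keeps their use of random sampling and word packing, and makes three changes:
\begin{enumerate}
\item Point location disappears. Each cell defined by the sample fetches its own points from a static range tree, which also answers the queries that the sample fails to cover.
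\item Small 3-d instances are solved by one divide-and-conquer on packed words, with no further sampling or bootstrapping.
\item The Clarkson--Shor bounds give way to the fact that a coin with success probability $1/K$ needs $K$ tosses on average to succeed.
\end{enumerate}
The only non-elementary result used without proof is the classical structure for range minima in an array. The known bounds for rectangle enclosure, for maxima, and for higher dimensions follow.
\end{abstract}

\section{Introduction}

A point $q$ \emph{dominates} a point $p$ if no coordinate of $p$ exceeds the corresponding coordinate of $q$. In \emph{offline dominance reporting}, we receive a set of input points and a set of query points, and must list the $k$ pairs $(p,q)$ in which a query $q$ dominates an input $p$. In \emph{offline dominance emptiness}, we only decide for each query whether it dominates some input.

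This paper gives a new proof of the offline theorem of Chan, Larsen, and \Patrascu~\cite[Theorem~4.5]{CLP}: in 4-d, reporting takes $O(n\lg n+k)$ expected time on the word RAM. Their paper also presents data structures for online queries in 2-d and 3-d. Those results are independent of this one, and we do not treat them.

\subsection{Previous Work}

\paragraph{Rectangle enclosure and maxima.}
The 4-d case contains the problem of listing all enclosing pairs among $n$ axis-aligned rectangles. The early bound for this problem was $O(n\lg^2n+k)$~\cite{VW,LP}, which Gupta et al.~\cite{GJSD} changed to $O((n\lg n+k)\lg\lg n)$. For finding the maximal points of a 4-d set, the $O(n\lg^2n)$ bound of Kung, Luccio, and Preparata~\cite{KLP} was lowered to $O(n\lg n\lg\lg n)$ by Gabow, Bentley, and Tarjan~\cite{GBT}. Chan et al.\ removed the $\lg\lg n$ factor from both problems. Afshani, Chan, and Tsakalidis~\cite{ACT} later derandomized their algorithm, using additional machinery for shallow cuttings. We do not reprove the deterministic bound.

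\paragraph{The original proof.}
Chan et al.\ split on the fourth coordinate and obtain a 3-d problem at each node of a binary tree. At each node they sample the inputs at rate $1/K$, where $K=2^{\Theta(\sqrt{\lg n})}$, and decompose the region under the staircase polyhedron of the sample into cells. Three tasks remain.

First, the points must be assigned to cells. This is done by planar point location, batched over all nodes as one 3-d range reporting problem, and then by breadth-first searches on the polyhedra. Second, each cell has a small 3-d instance. It is solved by two more rounds of the same sampling scheme, which need a separate word-packed algorithm for point location. Third, some queries lie in no cell. They are handled by recursing twice with inputs and queries exchanged, and then calling an older algorithm. The analysis uses the bounds of Clarkson and Shor~\cite{CS} on both the total and the maximum size of the conflict lists.

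\subsection{The New Proof}

\paragraph{What changes.}
There are only about $n/K$ cells per level of the tree, so each cell can afford $O(K)$ time to look for its points. A range tree of large fan-out answers such slow queries after $O(n\lg n)$ preprocessing (Lemma~\ref{lem:slow}). An uncovered query can afford a slow query too, because a query with $j$ answers is uncovered with probability at most $j/K$. One lemma thus handles the first and third tasks.

The second task needs no sampling. We run the usual divide-and-conquer on packed lists, and apply range minima to whole words instead of single points (Lemma~\ref{lem:small}). Finally, the only bound we need on conflict lists concerns the cell containing one fixed location (Lemma~\ref{lem:cell}). We use no tail bound and no earlier algorithm for 3-d or 4-d dominance.

\paragraph{What is borrowed.}
The binary tree, the sampled staircases, the scale of $K$, the union bound for uncovered queries, and the idea of balancing a large fan-out against word packing are all from~\cite{CLP}. The packing technique is that of Chan and \Patrascu~\cite{CP}. Range trees of large fan-out go back to Bentley and Maurer~\cite{BM}, the staircase sweep to~\cite{KLP}, and the charging of search time to output to Chazelle~\cite{Cha}. Nekrich and Rahul~\cite{NR}, constructing shallow cuttings in the I/O model, also generate each conflict list by a query to a structure that is cheap to build and slow to search. Scanning a list up to its first sampled element is a familiar device in geometric sampling; see~\cite{Mul} for background.

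\paragraph{Organization.}
Section~\ref{sec:prelim} describes the range tree and Section~\ref{sec:small} solves the small instances. Section~\ref{sec:main} proves the theorem, and Section~\ref{sec:remarks} derives its consequences.

\section{Offline Range Reporting}

From now on, $n$ counts the inputs and the queries together. We assume that $n$ exceeds a large constant and that words have at least $\lg n$ bits. We first sort the points in each coordinate, placing inputs before queries in case of ties, and replace the coordinates by ranks in $\{1,\dots,n\}$. Then $q$ dominates $p$ exactly when all four ranks of $p$ are smaller than those of $q$. We call the coordinates $x,y,z,t$, and set
\[
b=2^{\lceil\sqrt{\lg n}\rceil},\qquad K=b^3 .
\]

\subsection{Preliminaries}\label{sec:prelim}

We quote one result~\cite{GBT,BF}: \emph{an array of $r$ keys can be preprocessed in $O(r)$ time so that the position of the minimum of any subarray can be found in $O(1)$ time.} It lets us list the $k'$ entries of a subarray that are below a given value in $O(1+k')$ time. We find the minimum and, if it is below the value, report it and recurse on both sides. Call this a \emph{threshold query}.

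\begin{lemma}\label{lem:slow}
Any subset of the points can be preprocessed in $O(n\lg n)$ time so that, given intervals $I_x,I_z,I_t$ and a value $y_0$, its $k'$ points with $x\in I_x$, $z\in I_z$, $t\in I_t$, and $y<y_0$ can be listed in $O(K+k')$ time.
\end{lemma}

\begin{proof}
Let $h=\lceil\log_b n\rceil=O(\sqrt{\lg n})$. The \emph{runs} of a list are the pieces obtained by cutting it after every $b^j$ elements, for $j=0,\dots,h$. Any contiguous sublist is a disjoint union of $O(bh)$ runs.

Form the runs of the $t$-sorted list. Sort each of them by $x$ and form its runs. Sort each resulting set by $z$, and prepare its $y$-values for threshold queries. For each choice of run lengths, the sets partition the points, so we can sort all of them in $O(n)$ time by distributing a globally sorted list. The preprocessing takes $O(h^2n)=O(n\lg n)$ time.

By binary searches, a query reduces to $O(bh)$ runs for $I_t$, to $O(bh)$ runs for $I_x$ within each of those, and to one subarray for $I_z$ within each of the latter. We make a threshold query on each subarray. Apart from the output, the time is $O(b^2h^2\lg n)=O(b^2\lg^2n)=O(K)$.
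\end{proof}

We build this structure once for the inputs and once for the queries, and call a search in either one a \emph{slow search}.

\subsection{Offline 3-d Dominance Reporting for Few Points}\label{sec:small}

A \emph{small instance} is a set of at most $2K$ of our points, for which we want the dominance pairs with respect to $x,y,z$.

\begin{lemma}\label{lem:small}
A collection of small instances with total size $S$ and total output size $k'$ can be solved in $O(n+S+k')$ time.
\end{lemma}

\begin{proof}
For each coordinate, counting-sort the $S$ occurrences of points together and distribute them back to their instances. In $O(n+S)$ time, this gives every point its ranks within each instance containing it. These local ranks, with a bit telling inputs from queries, form a record of $\ell=\Theta(\lg K)=\Theta(\sqrt{\lg n})$ bits.

A \emph{block} is a sequence of at most $\beta=\lfloor(\lg n)/(4\ell)\rfloor=\Theta(\sqrt{\lg n})$ records, stored in one word. There are $O(n^{1/4})$ possible blocks, and $K=n^{o(1)}$. Each operation below takes at most two blocks and two local ranks as arguments, so its results can be tabulated once in $o(n)$ time.

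We solve an instance by divide-and-conquer on $x$. A call receives the points whose $x$-ranks lie in some interval, sorted by $z$ and packed into blocks $W_1,\dots,W_r$, all full except possibly the last. If $r=1$, we look up the answer. Otherwise the midpoint of the interval divides the points into a left and a right half, and we must report the dominance pairs between left inputs and right queries. Look up
\[
\alpha_i=\text{the least $y$ of a left input in }W_i,\qquad
\omega_j=\text{the greatest $y$ of a right query in }W_j,
\]
taking $+\infty$ and $-\infty$ respectively if there is none. Consider the pairs with input in $W_i$ and query in $W_j$. Because the list is sorted by $z$, there are none if $i>j$. If $i<j$, there is one exactly when $\alpha_i<\omega_j$.

For each $j$, a threshold query on $\alpha_1,\dots,\alpha_{j-1}$ finds all such $i<j$. For each of them, and for $i=j$, we look up the list of pairs and report it. Every lookup with $i<j$ produces output, so this takes $O(r)$ time plus the output size. We then split each block into its left and right records by lookup, concatenate the pieces by shifts into two packed lists, and recurse on both. This takes $O(r)$ time as well.

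In an instance with $m>\beta$ points, every call has at least $\beta/2$ points. Apart from the output, each level of the recursion therefore costs $O(m/\beta)$. There are $O(\lg K)=O(\beta)$ levels, for a total of $O(m)$.
\end{proof}

\subsection{Offline 4-d Dominance Reporting}\label{sec:main}

Build a balanced binary tree whose leaves are the $n$ points in $t$-order. For an internal node $u$ with $n_u$ leaves, let $P_u$ be the inputs in its left subtree and $Q_u$ the queries in its right subtree. Let $k_u$ be the number of dominance pairs in $P_u\times Q_u$. Each dominance pair belongs to exactly one node, so
\[
\sum_u k_u=k\qquad\text{and}\qquad\sum_u n_u=O(n\lg n).
\]
Within $P_u\times Q_u$ the coordinate $t$ can be ignored. Also, a slow search can be restricted to $P_u$ or to $Q_u$ through its interval $I_t$.

\paragraph{Cells.}
Sample each input independently with probability $1/K$. At a node $u$, regard $z$ as time and insert the sampled points of $P_u$ in order. Maintain their \emph{staircase}: the points inserted so far that are minimal in the $xy$-plane, listed by increasing $x$ and hence decreasing $y$, between the sentinels $(0,n+1)$ and $(n+1,0)$. Time runs from $0$ to $n+1$.

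If $a$ is immediately followed by $a'$ on the staircase during a maximal time interval $[z_1,z_2)$, we call the open rectangle $\D=(x(a),x(a'))\times(z_1,z_2)$ in the $xz$-plane a \emph{cell}. Define
\begin{align*}
P_\D&=\{p\in P_u:\ x(p)<x(a'),\ y(p)<y(a),\ z(p)<z_2\},\\
Q_\D&=\{q\in Q_u:\ (x(q),z(q))\in\D\}.
\end{align*}
We use three properties.
\begin{enumerate}
\item[(a)] A location in $(0,n+1)^2$ that shares neither coordinate with an input lies in exactly one cell. In particular, the sets $Q_\D$ partition $Q_u$.
\item[(b)] There is one initial cell, and it contains $(\frac12,\frac12)$. Inserting a point $s$ either leaves the staircase unchanged, or replaces a contiguous (possibly empty) part of it by $s$. In the second case two cells begin, and they contain $(x(s)\pm\frac12,\,z(s)+\frac12)$.
\item[(c)] $P_\D$ contains no sampled point. Indeed, a sampled point of $P_u$ with $z<z_2$ dominates, in the $xy$-plane, some point of the staircase just before time $z_2$. Every point of that staircase has $y\ge y(a)$ or $x\ge x(a')$.
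\end{enumerate}

\paragraph{Algorithm.}
If $n_u\le K$, set $P_u\cup Q_u$ aside as a small instance. Otherwise compute the cells of $u$, keeping the staircase in a balanced search tree, and do the following for each cell $\D$.
\begin{enumerate}
\item Obtain $P_\D$ and $Q_\D$ by one slow search each.
\item Call $q\in Q_\D$ \emph{bad} if $y(q)>y(a)$, and \emph{good} otherwise. For each bad query, report the points of $P_u$ that it dominates by a slow search.
\item Cut $P_\D$ into as few groups of size at most $K$ as possible, and do the same with the good queries of $Q_\D$. Set aside a small instance for each pair of an input group and a query group.
\end{enumerate}
After visiting all nodes, solve the small instances by Lemma~\ref{lem:small}.

A good query $q\in Q_\D$ has $x(q)<x(a')$, $y(q)<y(a)$, and $z(q)<z_2$. Every point of $P_u$ that it dominates is thus in $P_\D$. Together with (a), this shows that each dominance pair is reported exactly once, whatever the sample.

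\paragraph{Analysis.}
The following lemma allows probabilities above $1/K$ so that we can condition on a given point being sampled.

\begin{lemma}\label{lem:cell}
Suppose that the points of $P_u$ are sampled by independent coins, each with probability at least $1/K$. Fix a location $(x_0,z_0)$ as in {\rm(a)}, and let $\D$ be the cell containing it. Then $\Ex|P_\D|\le3K$.
\end{lemma}

\begin{proof}
In any fixed list of points of $P_u$, the longest prefix with no sampled point has expected length at most $\sum_{i\ge1}(1-1/K)^i<K$. By (c), it suffices to cut $P_\D$ into prefixes of three lists, each determined before its own coins are tossed. Partition $P_u$ into
\[
A_1=\{x<x_0,\ z<z_0\},\qquad A_2=\{x>x_0,\ z<z_0\},\qquad A_3=\{z>z_0\},
\]
and toss the coins of these sets in this order.

The set $P_\D\cap A_1$ is a prefix of $A_1$ sorted by $y$.

The coins of $A_1$ determine $y(a)$: it is the least $y$ of a sampled point of $A_1$, or $n+1$ if there is none. The set $P_\D\cap A_2$ is a prefix of $\{p\in A_2: y(p)<y(a)\}$ sorted by $x$.

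The coins of $A_1\cup A_2$ determine the staircase at time $z_0$, and hence both $a$ and $a'$. The set $P_\D\cap A_3$ is a prefix of $\{p\in A_3: x(p)<x(a'),\ y(p)<y(a)\}$ sorted by $z$.
\end{proof}

The preprocessing for Lemma~\ref{lem:slow} takes $O(n\lg n)$ time, and reporting takes $O(1)$ time per pair. By Lemma~\ref{lem:small}, apart from one $O(n)$ term, we may charge each small instance its size. A node with $n_u\le K$ then costs $O(n_u)$. A node with $n_u>K$ has three costs.

\emph{The sweep.} Each sampled point is sorted, inserted, and deleted at most once. The expected time is $O(n_u+(n_u/K)\lg n)=O(n_u)$.

\emph{The bad queries.} If $q\in Q_\D$ is bad, then $a$ is not a sentinel, and $x(a)<x(q)$, $y(a)<y(q)$, and $z(a)\le z_1<z(q)$. So $q$ dominates a sampled point of $P_u$. For a query that dominates $j$ points of $P_u$, this has probability at most $j/K$. The expected number of bad queries is thus at most $k_u/K$, and at $O(K)$ time each they cost $O(k_u)$.

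\emph{The cells.} Step~1 takes $O(K+|P_\D|+|Q_\D|)$ time, and the instances of step~3 have total size at most $2K\lceil|P_\D|/K\rceil\lceil|Q_\D|/K\rceil$. Both quantities are $O\big((K+|P_\D|)(1+|Q_\D|/K)\big)$. Writing $\D(q)$ for the cell of $q$, the sum of this product over all cells is
\[
\sum_\D\big(K+|P_\D|\big)\;+\;\frac1K\sum_{q\in Q_u}\big(K+|P_{\D(q)}|\big).
\]
By Lemma~\ref{lem:cell}, the second term has expectation at most $4|Q_u|$. For the first term we use (b). The initial cell contributes at most $4K$ in expectation. A point $s\in P_u$ is sampled with probability $1/K$. Conditioned on this, the cells containing the two fixed locations $(x(s)\pm\frac12,z(s)+\frac12)$ contribute at most $4K$ each in expectation, again by Lemma~\ref{lem:cell}. The first term therefore has expectation at most $4K+8|P_u|=O(n_u)$.

Every node thus costs $O(n_u+k_u)$ in expectation. Summing over the tree proves the result.

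\begin{theorem}\label{thm:main}
On the word RAM, all $k$ dominance pairs between a set of input points and a set of query points in 4-d, with $n$ points in total, can be reported by a Las Vegas algorithm in $O(n\lg n+k)$ expected time.
\end{theorem}

\subsection{Remarks}\label{sec:remarks}

\paragraph{Emptiness.}
Two changes solve the emptiness problem in $O(n\lg n)$ expected time. First, a bad query is known to dominate an input, so it needs no search. Second, in Lemma~\ref{lem:small} we add a mark bit to each record and mark queries instead of listing pairs. In each block $W_j$, one lookup marks the right queries with $y>\min_{i<j}\alpha_i$, and another marks the queries that dominate an input of $W_j$. The marks travel with the records. A call with a single block makes only the second lookup and then reads off the marks. The small instances now take $O(n+S)$ time, and the rest of the analysis is unchanged.

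\paragraph{Higher dimensions and applications.}
For $d>4$, splitting at the median of the last coordinate leaves two $d$-dimensional problems of half the size and one $(d-1)$-dimensional problem. Each further dimension therefore multiplies the $n\lg n$ term by $\lg n$.

For rectangle enclosure, map $[x_1,x_2]\times[y_1,y_2]$ to $(-x_1,x_2,-y_1,y_2)$, use each point as both an input and a query, and discard the $n$ trivial pairs. For the maxima of a set of distinct points, negate all coordinates and again use each point in both roles. This time, break ties by the lexicographic order of the points, and put the query copy of a point before its input copy. The maxima then correspond to the queries that dominate no input. We recover the following bounds of~\cite{CLP}.

\begin{corollary}
The $k$ enclosing pairs among $n$ axis-aligned rectangles can be listed in $O(n\lg n+k)$ expected time. In any constant dimension $d\ge4$, offline dominance reporting takes $O(n\lg^{d-3}n+k)$ expected time, and offline dominance emptiness and the maxima problem take $O(n\lg^{d-3}n)$ expected time.
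\end{corollary}

\end{document}
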